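\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\SJ}{\mathcal{J}}
\newcommand{\SU}{\mathcal{U}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\ox}{\otimes}
\newcommand{\bd}{\partial}
\newcommand{\bbd}{\bar{\partial}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\centerline{\Large\bf DETERMINANTAL SYMPLECTIC SUBMANIFOLDS}
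\bigskip
\centerline{\Large\bf FROM THE LOV\'ASZ LOCAL LEMMA}

\vskip 1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\sc Abstract}
{\small We give a short, self-contained proof of the theorem of Mu\~noz,
Presas and Sols on the existence and uniqueness up to isotopy of
determinantal symplectic submanifolds. The bundle morphism is a sum of peak
sections with independent random coefficients, and one application of the
Lov\'asz local lemma shows that it is uniformly transverse to all the rank
strata with positive probability. This replaces both the effective Sard
theorem and the globalization process of Donaldson's theory. The same argument
gives asymptotically holomorphic embeddings in grassmannians.}

\vskip 1cm

\section{Introduction and statement of the main results}

Let $(M,\omega)$ be a closed symplectic manifold of dimension $2n$ such that
$[\omega/2\pi]$ is integral, and fix a hermitian line bundle $L$ with a
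unitary connection of curvature $-i\omega$.

S.~Donaldson \cite{Do96} found symplectic submanifolds of $M$ as zero sets of
asymptotically holomorphic sections of $L^{\ox k}$, for $k$ large. D.~Auroux
\cite{Au97} extended this to bundles of higher rank and proved uniqueness up
to isotopy. V.~Mu\~noz, F.~Presas and I.~Sols \cite{MPS} then passed from zero
sets to the determinantal sets
$$
 \Sigma^r(\varphi)=\{x\in M \mid \rank\varphi(x)=r\}
$$
of a bundle morphism $\varphi$. Our purpose is to give a simple proof of their
main result \cite[Theorem 1.6]{MPS}, in the following form.

\begin{theorem}\label{main}
Let $E$ and $F$ be hermitian vector bundles over $M$ of ranks $e$ and $f$. For
$k$ large there is a morphism
$\varphi_k:E\ox(L^*)^{\ox k}\to F\ox L^{\ox k}$ such that:
\begin{enumerate}
\item For $0\le r\le\min(e,f)$, the set $\Sigma^r(\varphi_k)$ is a locally
closed symplectic submanifold, possibly empty, of codimension $2(e-r)(f-r)$.
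\item These submanifolds form a Whitney stratification of $M$.
\end{enumerate}
Moreover, let $\varphi_k^0$ and $\varphi_k^1$ be two sequences given by the
construction, possibly for different compatible almost complex structures. For
$k$ large there is a smooth ambient isotopy of $M$ which, for all $r$ at once,
carries $\Sigma^r(\varphi_k^0)$ to $\Sigma^r(\varphi_k^1)$ through symplectic
submanifolds.
\end{theorem}

We prove the last assertion for all uniformly transverse asymptotically
holomorphic sequences. These include the sequences built in \cite{MPS}; see
Subsection \ref{compare}.

The proof in \cite{MPS} embeds $M$ in a product of grassmannians and makes the
embedding transverse to one stratum after another. A more direct route is
Auroux's transversality theorem for stratifications of jet bundles
\cite{Au01}. Both rest on the two hard steps of \cite{Do96,Do99}. The first is
an effective Sard theorem with only a logarithmic loss. The second is a
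globalization process, which colours a net of points and perturbs one colour
at a time while tracking the loss of transversality.

The closest work to ours is Auroux's simplification \cite{Au02} of the first
step. We take from \cite{Au01,Au02} the idea of reading transversality as the
avoidance, by the $1$-jet, of a set of complex codimension $n+1$, and of
perturbing by affine multiples of peak sections. The argument of \cite{Au02}
still needs polynomial approximation, degree and volume bounds for algebraic
hypersurfaces, an isoperimetric argument for families, and the whole of the
second step. A polynomial tube estimate and an induction on colours are also
used in the recent treatment of Riemann surfaces in \cite{HX}.

Here both steps are replaced by a count. Choose all the coefficients
independently at random. At a given point, the jet is $\e$-close to the bad set
with probability $O(\e^{2n+2})$. It is enough to test this on a grid of mesh
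$\e$ in $[0,1]\times M$, where the interval is the isotopy parameter. Up to an
error $O(\e)$, each test depends only on the coefficients within distance
$\log(1/\e)$, so it interacts with $O(\e^{-2n-1}\log^{2n}(1/\e))$ other tests.
The product of these two quantities tends to zero with $\e$, uniformly in $k$,
and the local lemma of Erd\H{o}s and Lov\'asz \cite{EL} applies.

Random almost holomorphic sections were studied by Shiffman and Zelditch
\cite{SZ}, and the local lemma has been used to put point sets in quantitative
general position \cite{BDG}. We know of no earlier use of it in Donaldson's
theory. The peak sections and the criterion $|\bbd s|<|\bd s|$ for
symplecticity are Donaldson's \cite{Do96}. Joining two sequences through the
zero section is Auroux's idea \cite{Au97}. The ambient isotopy comes from the
usual infinitesimal stability argument of singularity theory \cite{Ma}. We
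prove all of these ingredients, including the local lemma.

Grassmannians play no role in our proof of Theorem \ref{main}. However, the
embedding theorem \cite[Theorem 1.4]{MPS} follows from the same count. We view
$\Gr(r,N)$ as the space of $r$-dimensional quotients of $\C^N$, with universal
quotient bundle $\SU$.

\begin{theorem}\label{embed}
Let $J$ be a compatible almost complex structure and $F$ a hermitian bundle of
rank $r$. Suppose that $N>n+r-1$ and $r(N-r)>2n$. For $k$ large there are
embeddings $\phi_k:M\to\Gr(r,N)$ with $\phi_k^*\SU\cong F\ox L^{\ox k}$ which
are asymptotically holomorphic. That is, for the metric
$k\omega(\cdot,J\cdot)$, some $\gamma>0$ and all $l\ge0$,
$$
 |d\phi_k(v)|\ge\gamma|v|,\qquad |\nabla^l d\phi_k|=O(1),\qquad
 |\nabla^l\bbd\phi_k|=O(k^{-1/2}).
$$
Any two such sequences, possibly for different $J$, are isotopic.
\end{theorem}

Taking $F=\C$ and $N=2n+2$ gives embeddings in $\CP^{2n+1}$.

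Section \ref{avoidance} contains the probabilistic argument. Theorem
\ref{main} is deduced from it in Section \ref{determinantal}, and Theorem
\ref{embed} in Section \ref{grass}.

\section{Estimated avoidance for jets}\label{avoidance}

\subsection{Asymptotically holomorphic families}

Fix unitary connections on $E$ and $F$, and put $V_k=\Hom(E,F\ox L^{\ox k})$.
Let $(J_t)_{t\in[0,1]}$ be a smooth path of compatible almost complex
structures, with metrics $g^t=\omega(\cdot,J_t\cdot)$. Derivatives along $M$
are measured with $g_k=kg^0$, and $d_k$ is the distance of this metric. The
letter $C$ denotes positive constants independent of $k$, of $t$ and of the
points of $M$ involved.

\begin{definition}
A sequence of smooth families $s_k=(s_{k,t})_{t\in[0,1]}$ of sections of $V_k$
is asymptotically holomorphic if, for every $l\ge0$, the function
$$
 [s_k]_l=|\nabla^l s_k|+|\nabla^l\dot s_k|+k^{1/2}|\nabla^l\bbd s_k|
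$$
is bounded on $[0,1]\times M$ independently of $k$. The dot is the derivative
in $t$, and $\bbd s_{k,t}$ is taken with respect to $J_t$.
\end{definition}

When nothing depends on $t$, this is the usual notion for a sequence of
sections \cite[Definition 2.1]{MPS}.

Regard $(TM,J_t,kg^t)$ as a hermitian bundle over $X=[0,1]\times M$, and fix a
unitary connection on it, the same for all $k$. At a point of $X$, choose
unitary frames of this bundle, of $E$ and of $F\ox L^{\ox k}$. For a family
$s$ we can then write
\begin{equation}\label{frames}
 s=A,\qquad \bd s=\sum_{j=1}^n B_j\,dz_j,\qquad
 \bbd s=\sum_{j=1}^n B_j'\,d\bar z_j
\end{equation}
at that point. The \emph{jet} $js=(s,\bd s)$ becomes the element
$(A,B_1,\dots,B_n)$ of
$$
 \SJ=\Hom(\C^e,\C^f)^{n+1},
$$
which we equip with the Hilbert--Schmidt norm. Changes of frames act on $\SJ$
through the group $U(n)\times U(e)\times U(f)$.

\begin{definition}
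A subset $Z\subset\SJ$ is thin if it is invariant under this group and is a
finite union of sets $\bigcup_{b\in Y}W_b$, where $Y$ is a compact complex
manifold and $W$ is a complex vector subbundle of $Y\times\SJ$ with
$$
 \codim_\C W_b-\dim_\C Y\ge n+1 .
$$
\end{definition}

A thin set is closed, and $\dist(js,Z)$ is a well defined function on $X$.
Moreover, for fixed $\rho$ and all $\e>0$,
\begin{equation}\label{tube}
 \vol\{w\in\SJ \mid |w|\le\rho,\ \dist(w,Z)\le\e\}\le C\e^{2n+2}.
\end{equation}
Indeed, we may suppose $\e\le1$. Put $m=\dim_\C\SJ$. The set
$Z\cap\{|w|\le\rho+1\}$ is the smooth image of finitely many compact disc
bundles of real dimension at most $2m-2n-2$. So it is covered by
$C\e^{-(2m-2n-2)}$ balls of radius $\e$, and doubling their radii gives
\eqref{tube}.

The result of this Section is the following.

\begin{theorem}\label{avoid}
Let $Z$ be thin, let $s_k$ be an asymptotically holomorphic sequence of
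families, and let $\delta>0$. There are $\eta>0$ and an asymptotically
holomorphic sequence of families $\sigma_k$ such that, for $k$ large,
$$
 |j\sigma_k-js_k|\le\delta\quad\text{and}\quad\dist(j\sigma_k,Z)\ge\eta
 \qquad\text{on } X.
$$
\end{theorem}

We need two classical lemmas, whose proofs are given in Subsection
\ref{lemmas}.

\begin{lemma}[Peak sections \cite{Do96}]\label{peak}
For $k$ large and each $p\in M$ there are families $\tau_{p,a}$ of sections of
$V_k$, depending linearly on $a\in\SJ$, such that at every $(t,x)\in X$:
\begin{enumerate}
\item $[\tau_{p,a}]_l\le C_l\,|a|\exp(-2d_k(p,x))$ for all $l\ge0$.
\item $|j\tau_{p,a}|\ge|a|/C$ if $d_k(p,x)\le1$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Local lemma \cite{EL}]\label{lll}
Consider finitely many events, each of probability at most $q$. Suppose that
each one is independent of the collection of all the others, once at most
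$D\ge1$ of these are discarded. If $4qD\le1$, then with positive probability
none of the events occurs.
\end{lemma}

\subsection{Proof of Theorem \ref{avoid}}

We drop the index $k$ from the sections. For $0<\e\le1$ let $\Lambda_\e$ be a
maximal $\e$-separated subset of $(M,d_k)$. The balls of radius $\e$ about its
points cover $M$, and those of radius $\e/2$ are disjoint. A $g_k$-ball of
radius $\rho$ has volume at most $C\rho^{2n}$, and at least $\rho^{2n}/C$ if
$\rho\le1$. Hence, for all $x\in M$,
\begin{equation}\label{count}
 \#\{p\in\Lambda_\e\mid d_k(p,x)\le R\}\le C(R/\e)^{2n}\qquad(R\ge1).
\end{equation}
In particular $\sum_{p\in\Lambda_1}\exp(-d_k(p,x))\le C$, and so
\begin{equation}\label{tail}
 \sum_{p\in\Lambda_1,\ d_k(p,x)\ge R}\exp(-2d_k(p,x))\le C\exp(-R)
 \qquad(R\ge0).
\end{equation}

\emph{The random section.} Let $(a_p)_{p\in\Lambda_1}$ be independent and
uniformly distributed in the ball $\{|a|\le c\}$ of $\SJ$, and set
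$$
 \sigma=s+\sum_{p\in\Lambda_1}\tau_{p,a_p}.
$$
By Lemma \ref{peak}(1) and \eqref{tail}, $[\sigma-s]_l\le C_l'\,c$ for every
outcome. So $\sigma$ is asymptotically holomorphic, and we can fix $c>0$,
independent of $k$, such that $|j\sigma-js|\le\delta$ always holds. From now on
constants may depend on $c$, on $Z$ and on the bounds for $s$. They do not
depend on the outcome or on the number $\e$ below.

The bounds on $[\sigma]_0$, $[\sigma]_1$ and $[\sigma]_2$ bound $j\sigma$ and
its covariant derivative over $X$. Parallel transport takes unitary frames to
unitary frames, so it preserves the distance to $Z$. Therefore
$\dist(j\sigma,Z)$ is $K$-Lipschitz for the distance $|t-t'|+d_k(x,x')$, for
some constant $K$.

\emph{The bad events.} Let $0<\e\le1/3$ and $R=\log(1/\e)\ge1$. Every point of
$X$ lies within $2\e$ of the finite grid
$$
 \Gamma=(\e\mathbb{Z}\cap[0,1])\times\Lambda_\e .
$$
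For $y=(t,x)\in\Gamma$ consider the truncated jet
$$
 w_y=js(y)+\sum_{p\in\Lambda_1,\ d_k(p,x)\le R}j\tau_{p,a_p}(y).
$$
By \eqref{tail} we have $|w_y|\le C$ and, after enlarging the constant $K$,
$|w_y-j\sigma(y)|\le K\e$. Let $\SB_y$ be the event $\dist(w_y,Z)\le4K\e$. If
no $\SB_y$ occurs, then $\dist(j\sigma,Z)\ge3K\e$ on $\Gamma$, and hence
$\dist(j\sigma,Z)\ge K\e$ on $X$.

\emph{The count.} Given $y=(t,x)\in\Gamma$, pick $p\in\Lambda_1$ with
$d_k(p,x)\le1$ and condition on all the coefficients other than $a_p$. By Lemma
\ref{peak}(2), $w_y$ is then the image of $a_p$ under an affine automorphism of
$\SJ$ with Jacobian at least $1/C$. So its density is at most $C$, and
\eqref{tube} gives
$$
 \Prob(\SB_y)\le q:=C\e^{2n+2}.
$$
The event $\SB_y$ depends only on the $a_p$ with $d_k(p,x)\le R$. It is
therefore independent of the collection of all $\SB_{(t',x')}$ with
$d_k(x,x')>2R$. By \eqref{count}, the number of remaining events is at most
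$$
 D:=C\e^{-1}(R/\e)^{2n}.
$$
Thus $4qD\le C\e\log^{2n}(1/\e)$. Fix $\e$, independent of $k$, for which this
is at most $1$. By Lemma \ref{lll} there is an outcome in which no $\SB_y$
occurs. This proves the theorem with $\eta=K\e$. \hfill$\Box$

\subsection{Proofs of the auxiliary lemmas}\label{lemmas}\mbox{}

{\bf Proof of Lemma \ref{peak}.}
Translating the charts of a finite Darboux atlas, we get for each $p$ a Darboux
chart $u$ centred at $p$, onto a ball of $\C^n$ of fixed radius, and unitary
trivializations of $E$ and $F$ over it. In these charts $J_t$, $g^t$ and the
connection forms of $E$ and $F$ are bounded with all their derivatives,
uniformly in $p$. Unitary connections on a line bundle over a ball are gauge
equivalent if they have the same curvature. So we can trivialize $L$ with
connection form $-\frac i2\omega_0(u,du)$, where $\omega_0$ is the standard
form. Fix a cut-off function $\chi$ supported in the ball and equal to $1$ near
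$0$.

Choose a unitary frame of $(T_pM,J_t,g^t)$ which is parallel in $t$. Let
$\Theta_t$ be the real linear map of $\C^n$ taking this frame to the standard
basis. It is symplectic, it takes $J_t(p)$ to the standard structure
$J_{\rm st}$, and $\Theta_t$, $\Theta_t^{-1}$, $\dot\Theta_t$ are uniformly
bounded. Put $z=k^{1/2}\Theta_tu$ and, for $a=(A,B_1,\dots,B_n)$, define
$$
 \tau_{p,a}=\chi(u)\,a(z)\exp(-|z|^2/4),\qquad a(z)=A+\sum z_jB_j .
$$

In the coordinates $z$ the metric $g_k$ is uniformly equivalent to the
euclidean one, with bounded derivatives, and the connection form of $L^{\ox k}$
is $\frac14\sum(z_jd\bar z_j-\bar z_jdz_j)$. For this connection and
$J_{\rm st}$, the section $a(z)\exp(-|z|^2/4)$ is holomorphic, and its jet is
\begin{equation}\label{model}
 \exp(-|z|^2/4)\,\bigl(a(z),\ B_1-\tfrac12\bar z_1a(z),\ \dots,\
 B_n-\tfrac12\bar z_na(z)\bigr).
\end{equation}
The actual situation differs from this model through $J_t-J_{\rm st}$, $d\chi$
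and the connection forms of $E$ and $F$. In the coordinates $z$, these and all
their derivatives are $O(k^{-1/2}(1+|z|))$. Also
$\dot z=\dot\Theta_t\Theta_t^{-1}z$. Hence $[\tau_{p,a}]_l$ is at most
$|a|\exp(-|z|^2/4)$ times a fixed polynomial in $|z|$. Since
$d_k(p,x)\le C|z|$, this gives (1).

If $d_k(p,x)\le1$ and $k$ is large, then $|z|\le C$ and $\chi=1$. The linear
map taking $a$ to \eqref{model} then has a uniformly bounded inverse: one reads
off $a(z)$, then the $B_j$, then $A$. In suitable unitary frames $j\tau_{p,a}$
differs from \eqref{model} by $O(k^{-1/2}|a|)$, and (2) follows. \hfill$\Box$

\medskip
{\bf Proof of Lemma \ref{lll}.}
This is the original argument of \cite{EL}. Call the events $\SB_i$, and let
$N_S$ be the event that no $\SB_j$ with $j\in S$ occurs. We show by induction
on $\#S$ that $\Prob(\SB_i\cap N_S)\le2q\,\Prob(N_S)$ for $i\notin S$. Discard
at most $D$ elements of $S$ to get a set $T$ with $N_T$ independent of $\SB_i$.
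If $T\ne S$ the induction hypothesis applies to $T$, so in all cases
$$
 \Prob(N_S)\ge\Prob(N_T)-\sum_{j\in S\setminus T}\Prob(\SB_j\cap N_T)
 \ge(1-2qD)\Prob(N_T)\ge\tfrac12\Prob(N_T).
$$
Hence $\Prob(\SB_i\cap N_S)\le\Prob(\SB_i\cap N_T)\le q\,\Prob(N_T)\le
2q\,\Prob(N_S)$. It follows that
$\Prob(N_{S\cup\{i\}})\ge(1-2q)\Prob(N_S)$, so every $N_S$ has positive
probability. \hfill$\Box$

\section{Determinantal submanifolds}\label{determinantal}

\subsection{Proof of the main result}

A morphism $E\ox(L^*)^{\ox k}\to F\ox L^{\ox k}$ is the same as a morphism
$E\to F\ox L^{\ox2k}$, and the ranks agree. Replacing $(\omega,L)$ by
$(2\omega,L^{\ox2})$, we may therefore work with sections of $V_k$.

Call $\xi\in\Hom(\C^f,\C^e)$ \emph{conormal} to $A\in\Hom(\C^e,\C^f)$ if
$\xi A=0$ and $A\xi=0$. Under the trace pairing, such $\xi$ form the conormal
space at $A$ of the manifold of matrices having the rank of $A$. So the jets
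which fail to be transverse to the rank stratification form the set
$$
 Z=\{(A,B_1,\dots,B_n)\mid \text{some $\xi\ne0$ conormal to $A$ has
 $\tr(\xi B_j)=0$ for all $j$}\}.
$$

\begin{definition}
A section $\varphi$ of $V_k$ is $J$-regular if
$|\bbd\varphi|<\dist(j\varphi,Z)$ at every point, where
$|\bbd\varphi|^2=\sum|B_j'|^2$ in the notation \eqref{frames}. A sequence
$\varphi_k$ is uniformly transverse if there is $\eta>0$ such that
$\dist(j\varphi_k,Z)\ge\eta$ on $M$ for all large $k$.
\end{definition}

We use three lemmas, which are proved in the next Subsection and involve no
asymptotics.

\begin{lemma}\label{thin}
The set $Z$ is thin.
\end{lemma}

\begin{lemma}\label{strata}
A $J$-regular section satisfies (1) and (2) of Theorem \ref{main}.
\end{lemma}

\begin{lemma}\label{isotopy}
Let $\varphi_t$ be a smooth path of $J_t$-regular sections. There is a smooth
isotopy $h_t$ of $M$, starting at the identity, with
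$h_t(\Sigma^r(\varphi_0))=\Sigma^r(\varphi_t)$ for all $r$ and $t$.
\end{lemma}

{\bf Proof of Theorem \ref{main}.}
Apply Theorem \ref{avoid} to $Z$, a constant path $J_t=J$ and $s_k=0$. The
sequence $\varphi_k=\sigma_{k,0}$ is asymptotically holomorphic and uniformly
transverse. It is therefore $J$-regular for $k$ large, and Lemma \ref{strata}
gives (1) and (2).

Now let $\varphi_k^0$ and $\varphi_k^1$ be any two sequences which are
asymptotically holomorphic and uniformly transverse, with constant $\eta$, for
structures $J_0$ and $J_1$ respectively. The space of compatible structures is
contractible, so there is a smooth path $J_t$ equal to $J_0$ for $t\le1/3$ and
to $J_1$ for $t\ge2/3$. Take a smooth function $\theta$ with $\theta(0)=1$ and
$\theta(t)=0$ for $t\ge1/3$. The families
$$
 s_{k,t}=\theta(t)\varphi_k^0+\theta(1-t)\varphi_k^1
$$
are asymptotically holomorphic. Let $\sigma_k$ be given by Theorem \ref{avoid}
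with $\delta=\eta/2$. Join $\varphi_k^0$ to $\varphi_k^1$ by the segment from
$\varphi_k^0$ to $\sigma_{k,0}$, the path $\sigma_{k,t}$, and the segment from
$\sigma_{k,1}$ to $\varphi_k^1$. Along the two segments the jets stay at
distance at least $\eta/2$ from $Z$. So along all three paths this distance is
bounded below independently of $k$, while the antiholomorphic derivative is
$O(k^{-1/2})$. For $k$ large the paths consist of regular sections, and Lemmas
\ref{strata} and \ref{isotopy} give the isotopy. \hfill$\Box$

\subsection{The rank stratification}\mbox{}

{\bf Proof of Lemma \ref{thin}.}
Invariance is clear. For $1\le\nu\le\min(e,f)$ let $Y_\nu$ be the compact
manifold of triples $b=(H,I,[\xi])$, where $H\subset\C^e$ has dimension $\nu$,
$I\subset\C^f$ has codimension $\nu$, and
$[\xi]\in\mathbb{P}\Hom(\C^f/I,H)$. Put
$$
 W_b=\{(A,B_1,\dots,B_n)\mid A|_H=0,\ \im A\subset I,\
 \tr(\xi B_j)=0\text{ for all }j\}.
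$$
Each $W_b$ lies in $Z$. Taking $H=\im\xi$ and $I=\ker\xi$ shows that these
spaces cover $Z$. Finally,
\begin{align*}
 \dim_\C Y_\nu&=\nu(e-\nu)+\nu(f-\nu)+\nu^2-1=\nu(e+f-\nu)-1,\\
 \codim_\C W_b&=ef-(e-\nu)(f-\nu)+n=\nu(e+f-\nu)+n,
\end{align*}
and the difference is $n+1$. \hfill$\Box$

\medskip
{\bf Proof of Lemma \ref{strata}.}
Let $x\in\Sigma^r(\varphi)$. Choose unitary frames near $x$ in which
$$
 \varphi=\begin{pmatrix}\varphi_{11}&\varphi_{12}\\
 \varphi_{21}&\varphi_{22}\end{pmatrix},
$$
where $\varphi_{11}$ is invertible of size $r$ and the other blocks vanish at
$x$. The Schur complement
$\Psi=\varphi_{22}-\varphi_{21}\varphi_{11}^{-1}\varphi_{12}$ takes values in
$Q=\Hom(\C^{e-r},\C^{f-r})$ and satisfies $\rank\varphi=r+\rank\Psi$. Its
differential $d\Psi_x$ is the lower right block of $\nabla\varphi(x)$, since
the connection forms contribute nothing to that block at $x$. The $\xi$
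conormal to $A=\varphi(x)$ are those which vanish outside their lower right
block. So the pull-backs by $d\Psi_x$ of the real linear forms on $Q$ are the
covectors $\RE\lambda_\xi$, where $\xi$ is conormal to $A$ and
$$
 \lambda_\xi=\tr(\xi\,\nabla\varphi(x))
 =\sum\tr(\xi B_j)\,dz_j+\sum\tr(\xi B_j')\,d\bar z_j .
$$

Let $|\xi|=1$. Replacing each $B_j$ by $B_j-\tr(\xi B_j)\xi^*$ moves
$j\varphi(x)$ into $Z$. Hence
$$
 \sum|\tr(\xi B_j)|^2\ \ge\ \dist(j\varphi(x),Z)^2\ >\ |\bbd\varphi(x)|^2\
 \ge\ \sum|\tr(\xi B_j')|^2 .
$$
Up to a non-zero factor, the difference between the two extreme terms is
$\omega^{-1}(\RE\lambda_\xi,\IM\lambda_\xi)$, where $\omega^{-1}$ is the dual
form on $T_x^*M$. In particular $\RE\lambda_\xi\ne0$, so $d\Psi_x$ is onto.
Since $\IM\lambda_\xi=\RE\lambda_{-i\xi}$, the form $\omega^{-1}$ is also
non-degenerate on the annihilator of $\ker d\Psi_x$. So $\ker d\Psi_x$ is
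symplectic. Near $x$ we have $\Sigma^r(\varphi)=\Psi^{-1}(0)$, and (1) follows.

As $\Psi$ is a submersion at $x$, there is a chart around $x$ with values in
$\R^d\times Q$ in which $\Sigma^{r+l}(\varphi)$ is $\R^d\times\{\rank=l\}$ for
every $l\ge0$. This model shows that the closure of each stratum is its union
with the strata of lower rank. It also gives Whitney's condition (b) at $x$,
because the secant from $(v',0)$ to $(v,S)$ is tangent at $(v,S)$ to the
stratum of that point. This proves (2). \hfill$\Box$

\medskip
{\bf Proof of Lemma \ref{isotopy}.}
Consider the map of real vector bundles over $[0,1]\times M$
$$
 TM\oplus\End E\oplus\End F\to V_k,\qquad
 (v,\alpha,\beta)\mapsto\nabla_v\varphi_t+\varphi_t\alpha+\beta\varphi_t .
$$
It is onto. Indeed, in the frames of the previous proof, the last two terms
give all matrices with zero lower right block, and the lower right block of the
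first term is $d\Psi_x(v)$. So there are smooth $v_t$, $\alpha_t$, $\beta_t$
with
$$
 \dot\varphi_t+\nabla_{v_t}\varphi_t=\varphi_t\alpha_t+\beta_t\varphi_t .
$$
Let $h_t$ be the flow of $v_t$. In parallel frames along a trajectory, the
matrix $A(t)=\varphi_t(h_t(x))$ satisfies $\dot A=A\alpha+\beta A$. Thus
$A(t)=G_1(t)A(0)G_2(t)$, where $G_1$ and $G_2$ solve $\dot G_1=\beta G_1$ and
$\dot G_2=G_2\alpha$ starting at the identity. These matrices are invertible,
so the rank of $A(t)$ is constant. \hfill$\Box$

\subsection{Comparison with the original construction}\label{compare}

The proof of Theorem \ref{main} is now complete. We add two observations on the
scope of its uniqueness statement.

First, the class of uniformly transverse asymptotically holomorphic sequences
does not depend on the metrics and connections of $E$ and $F$. A change of
metrics alters norms by bounded factors and preserves $Z$. A change of
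connections adds to $\nabla$ a tensor which is $O(k^{-1/2})$ for $g_k$,
together with its derivatives.

Second, this class contains the morphisms of \cite[Section 5]{MPS}. In the
original normalization of $L$, these have the form $\varphi_k=\psi_k^*s$. Here
$s$ is a generic holomorphic section of $\SU\boxtimes\SU$ over
$\Gr(e,N)\times\Gr(f,N)$, and so is transverse to the rank stratification. The
map $\psi_k$ is defined by asymptotically holomorphic, uniformly surjective
morphisms $u_k:\C^N\to E^*\ox L^{\ox k}$ and $v_k:\C^N\to F\ox L^{\ox k}$, and
it is transverse to the strata $\Sigma^r(s)$ with estimates independent of $k$.
Since $s$ is bilinear in the tautological sections, we have
$\varphi_k=\sum c_{ij}\,u_k^i\ox v_k^j$ with constant $c_{ij}$. So $\varphi_k$
is asymptotically holomorphic.

Uniform transversality follows by passing to a limit, in the spirit of
\cite{Mo}. Suppose that $\dist(j\varphi_k(x_k),Z)\to0$ along a subsequence. We
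may assume that, in unitary frames, the $1$-jets of $u_k$ and $v_k$ at $x_k$
converge to those at $0$ of two complex affine matrix-valued functions on
$\C^n$. These have maximal rank at $0$, so they define a holomorphic germ
$\psi$. By the uniform estimates, $\psi$ is transverse at $0$ to the stratum of
$s$ through $\psi(0)$. Hence the jet of $\psi^*s$ at $0$ is not in $Z$. But this
jet is the limit of $j\varphi_k(x_k)$ and $Z$ is closed, a contradiction.

For $k$ large, the determinantal submanifolds of \cite{MPS} are therefore
ambient isotopic to one another and to ours.

\section{Embeddings in grassmannians}\label{grass}

We use two classical theorems of Whitney \cite{Wh} on maps from a closed
manifold $M$ to a manifold of dimension at least $2\dim M+2$: embeddings are
$C^\infty$-dense, and homotopic embeddings are isotopic. They apply to
$\Gr(r,N)$, whose real dimension is $2r(N-r)\ge4n+2$.

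\medskip
{\bf Proof of Theorem \ref{embed}.}
Let $E$ be the trivial bundle $\C^N$. Let $Z_1\subset\SJ$ be the union of the
spaces $\{\lambda A=0\}$ over $[\lambda]\in\mathbb{P}((\C^r)^*)$. Let $Z_2$ be
the union of the spaces
$$
 \Bigl\{A|_H=0,\ \sum v_jB_j|_H=0\Bigr\}
$$
over $[v]\in\CP^{n-1}$ and $H\subset\C^N$ of codimension $r$. The codimension
minus the number of parameters is $N-r+1$ for $Z_1$ and $r(N-r)-n+1$ for $Z_2$.
Both numbers are at least $n+1$, so $Z_1\cup Z_2$ is thin. Theorem \ref{avoid}
gives asymptotically holomorphic morphisms $\sigma_k:\C^N\to F\ox L^{\ox k}$
whose jets lie in a fixed compact subset of $\SJ\setminus(Z_1\cup Z_2)$.

Since $Z_1$ is avoided, $\sigma_k$ is everywhere onto, with a uniformly bounded
right inverse. So it defines a map $\phi_k:M\to\Gr(r,N)$ with
$\phi_k^*\SU\cong F\ox L^{\ox k}$. Given $x$, put $H=\ker\sigma_k(x)$ and write
$\sigma_k=(\sigma',\sigma'')$ on $H^\perp\oplus H$. In the standard chart
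centred at $\phi_k(x)$, the map $\phi_k$ is $(\sigma')^{-1}\sigma''$. The
Leibniz rule gives the upper bounds at $x$, and also
$$
 \bd\phi_k(v)=(\sigma')^{-1}\,(\bd_v\sigma_k)|_H\qquad(v\in T_xM).
$$
Since $Z_2$ is avoided, compactness gives $|\bd\phi_k(v)|\ge|v|/C$. The lower
bound for $d\phi_k$ follows for $k$ large. A perturbation of $C^k$-size at most
$1/k$ turns $\phi_k$ into an embedding and preserves all these estimates.

Finally, any two maps with $\phi^*\SU\cong F\ox L^{\ox k}$ are defined by
surjections $\C^N\to F\ox L^{\ox k}$. The non-surjective matrices have real
codimension $2(N-r+1)>2n+1$, so a generic path between two surjections consists
of surjections. The two maps are therefore homotopic. If they are embeddings,
they are isotopic. \hfill$\Box$

\medskip
Theorem \ref{embed} is the statement given in the introduction of \cite{MPS}.
We do not treat the refinement \cite[Theorem 4.1]{MPS}, in which the isotopy of
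embeddings is itself asymptotically holomorphic. It is not needed for Theorem
\ref{main}.

\begin{thebibliography}{Au02}

\bibitem[Au97]{Au97} D. Auroux, \emph{Asymptotically holomorphic families of
symplectic submanifolds}, Geom. Funct. Anal. {\bf 7} (1997), 971--995.

\bibitem[Au01]{Au01} D. Auroux, \emph{Estimated transversality in symplectic
geometry and projective maps}, in Symplectic geometry and mirror symmetry
(Seoul, 2000), World Scientific, 2001, 1--30. arXiv:math/0010052.

\bibitem[Au02]{Au02} D. Auroux, \emph{A remark about Donaldson's construction
of symplectic submanifolds}, J. Symplectic Geom. {\bf 1} (2002), 647--658.
arXiv:math/0204286.

\bibitem[BDG]{BDG} J.-D. Boissonnat, R. Dyer and A. Ghosh, \emph{A
probabilistic approach to reducing algebraic complexity of Delaunay
triangulations}, in Algorithms -- ESA 2015, Springer, 2015.

\bibitem[Do96]{Do96} S. K. Donaldson, \emph{Symplectic submanifolds and
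almost-complex geometry}, J. Differential Geom. {\bf 44} (1996), 666--705.

\bibitem[Do99]{Do99} S. K. Donaldson, \emph{Lefschetz pencils on symplectic
manifolds}, J. Differential Geom. {\bf 53} (1999), 205--236.

\bibitem[EL]{EL} P. Erd\H{o}s and L. Lov\'asz, \emph{Problems and results on
$3$-chromatic hypergraphs and some related questions}, in Infinite and finite
sets, Colloq. Math. Soc. J\'anos Bolyai {\bf 10}, North-Holland, 1975,
609--627.

\bibitem[HX]{HX} H. Hedenmalm and S.-Y. Xie, \emph{Uniform Green packing and
quantitative transversality on compact Riemann surfaces}, arXiv:2610.14990.

\bibitem[Ma]{Ma} J. Mather, \emph{Stability of $C^\infty$ mappings II.
Infinitesimal stability implies stability}, Ann. of Math. {\bf 89} (1969),
254--291.

\bibitem[Mo]{Mo} J.-P. Mohsen, \emph{Limit holomorphic sections and
Donaldson's construction of symplectic submanifolds}, S\'emin. Th\'eor. Spectr.
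G\'eom. {\bf 35} (2017--2019), 121--127. arXiv:1610.06111.

\bibitem[MPS]{MPS} V. Mu\~noz, F. Presas and I. Sols, \emph{Almost holomorphic
embeddings in Grassmannians with applications to singular symplectic
submanifolds}, J. Reine Angew. Math. {\bf 547} (2002), 149--189. Numbering as
in arXiv:math/0002212.

\bibitem[SZ]{SZ} B. Shiffman and S. Zelditch, \emph{Random almost holomorphic
sections of ample line bundles on symplectic manifolds}, arXiv:math/0001102.

\bibitem[Wh]{Wh} H. Whitney, \emph{Differentiable manifolds}, Ann. of Math.
{\bf 37} (1936), 645--680.

\end{thebibliography}

\end{document}
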